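\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The heat equation and Gaussian tubes \\ around complex-analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag proved by stochastic localization that a tube around the zero set of a holomorphic map
$\CC^n \to \CC^k$ has at least as much Gaussian measure as the tube of the same radius around a flat of
complex codimension $k$ that lies equally far from the origin. We give a short deterministic proof,
which uses the heat equation and the second derivative test. Singular zero sets need no separate treatment.
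The method also applies to minimal submanifolds and to general analytic varieties.
\end{abstract}

\section{Introduction}

A familiar way to prove an inequality between the Gaussian measures of two sets is to let their indicator
functions evolve by the heat equation, and to check that a pointwise relation which is obvious at time zero
can never break down. Borell's proof of the Ehrhard inequality \cite{Borell} is a well-known example.
Here we use this scheme for tubes around zero sets of holomorphic maps.

\smallbreak
Let $\gamma$ denote the standard Gaussian probability measure on a Euclidean space, and let $\gamma_n$ be this
measure on $\CC^n = \RR^{2n}$, with density $(2\pi)^{-n} e^{-|x|^2/2}$. For a non-empty closed set $S$ we let
$d(x,S)$ be the Euclidean distance from $x$ to $S$, and we put $S + r = \{ x \, ; \, d(x,S) \leq r \}$.
Our purpose is to give a simple proof of the following result.

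\begin{theorem}[Klartag \cite{Klartag}] \label{thm_main}
Suppose that $1 \leq k \leq n$ and that the zero set $Z$ of a holomorphic map $f: \CC^n \to \CC^k$ is non-empty.
If $E \subseteq \CC^n$ is a complex affine subspace of dimension $n-k$ and $d(0,E) = d(0,Z)$, then
$$ \gamma_n(Z + r) \geq \gamma_n(E + r) \qquad \text{for every} \ r > 0. $$
\end{theorem}

When $f(0) = 0$, this says that the fiber through the origin can serve as the large fiber in Gromov's
Gaussian waist inequality \cite{Gromov}. The proof in \cite{Klartag} decomposes $\gamma_n$ into
$k$-dimensional Gaussians centered on $Z$. It constructs a matrix-valued diffusion, rules out explosion,
estimates the growth of eigenvalues, passes to a martingale limit and compares tilted Gaussians.
Singular fibers are then reached by Sard's theorem and Hausdorff limits. Klartag asked for a proof free of
stochastic processes. Akopyan and Karasev \cite{AK} later treated homogeneous holomorphic maps, for all
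radially symmetric measures, by geometric means. We know of no other published proof of the full theorem.

\smallbreak
The argument below needs none of these steps, and its main part is the one-page proof of
Proposition \ref{prop_main}. We compare the heat flow of a tube around $Z$, at a point $x$, with the heat flow
of a ball in $\CC^k$, at distance $|x-z|$ from its center. Instead of requiring that $z \in Z$, we let $z$ range
over all of $\CC^n$ and charge a penalty proportional to $|f(z)|^2$. If the comparison fails, we go to the worst
point, move $x$ freely, and let $z$ follow $x$ along $n-k$ complex directions in the kernel of $df(z)$.
Then $x - z$ moves in only $k$ complex dimensions, as it would for a flat, while the penalty has zero Laplacian
because $f$ is holomorphic. This contradicts the second derivative test.

\smallbreak
A small variation gives the next statement, which is not used in the proof of Theorem \ref{thm_main}.
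Both of its cases are brought up in \cite{Klartag}, in the remarks that close Sections 3 and 4 there.

\begin{theorem} \label{thm_ext}
Let $0 \leq m < N$ and let $Z \subseteq \RR^N$ be closed and non-empty. Assume one of the following:
\begin{enumerate}
\item[(a)] $Z$ is a smooth, $m$-dimensional minimal submanifold without boundary;
\item[(b)] $\RR^N = \CC^n$, $m = 2(n-k)$, and $Z$ is a complex-analytic set whose complex dimension at each
of its points is at least $n-k$.
\end{enumerate}
Then $\gamma(Z + r) \geq \gamma(E + r)$ for all $r > 0$, where $E \subseteq \RR^N$ is any $m$-dimensional real affine
subspace with $d(0,E) = d(0,Z)$.
\end{theorem}

The ingredients have a long history. Comparing a heat flow with a radial model composed with a distance function
is the method of Cheeger and Yau \cite{CY}. Doubling the variables and penalizing a constraint are standard
devices for viscosity solutions, see Crandall, Ishii and Lions \cite{CIL}. Moving $z$ along the kernel of $df$ is
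the deterministic counterpart of the way Klartag keeps his martingale on $Z$.
The geometric fact in the background is that the Laplacian of the distance to a minimal submanifold is no larger
than in the flat case. This goes back to Heintze and Karcher \cite{HK}; for related inequalities in the viscosity
sense see Ambrosio and Soner \cite{AS}, White \cite{White}, and Colding and Minicozzi \cite{CM}.
Closest in spirit is the work of Thompson \cite{Thompson}, who combined such Laplacian bounds with an
It\^o--Tanaka formula across the cut locus to obtain moment and concentration estimates for the distance from a
Brownian motion to a smooth submanifold. No result from these papers is used in our proofs.

\smallbreak
Throughout, $\langle \cdot, \cdot \rangle$ is the real scalar product and $\Delta$ is the real Laplacian in the
space variables, so that $\Delta |x|^2 = 4n$ in $\CC^n$.

\section{The heat flow of a ball}

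For a Borel set $A$ in a Euclidean space, define
$$ u_A(x,t) = \int 1_A(x + \sqrt{t}\, w) \, d\gamma(w) \in [0,1] \qquad \qquad (t \geq 0). $$
Thus $u_A(x,0) = 1_A(x)$ and $u_A(0,1) = \gamma(A)$. For $t > 0$ this is the convolution of $1_A$ with the
heat kernel, so it is smooth and satisfies
\begin{equation} \Delta u_A = 2\, \partial_t u_A. \label{eq_heat} \end{equation}
If $A$ is open, Fatou's lemma shows that $u_A$ is lower semi-continuous in $(x,t)$, including at $t = 0$.
Passing to complements, $u_A$ is upper semi-continuous if $A$ is closed.

\smallbreak
Fix $r > 0$ and an integer $\ell \geq 1$. Let $D$ be the closed ball of radius $r$ about the origin in a Euclidean
space of real dimension $\ell$. By rotational invariance,
$$ u_D(y,t) = V(|y|, t) $$
for a function $V: [0,\infty)^2 \to [0,1]$ that depends only on $r$ and $\ell$.

\begin{lemma} \label{lem_V}
The function $V = V(s,t)$ has the following properties.
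\begin{enumerate}
\item[(i)] It is upper semi-continuous, $V(s,0) = 1_{[0,r]}(s)$, and $V(s,t) \to 0$ as $s \to \infty$,
uniformly for bounded $t$.
\item[(ii)] On any $\ell$-dimensional Euclidean space, $V(|y|,t)$ is a smooth solution of (\ref{eq_heat}) for $t > 0$.
\item[(iii)] $\partial_s V(s,t) < 0$ for $s, t > 0$.
\item[(iv)] $\gamma(E + r) = V(d(0,E), 1)$ for any affine subspace $E$ of real codimension $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the preceding discussion and from the bound
$V(s,t) \leq \gamma( \{ w \in \RR^{\ell} \, ; \, \sqrt{t} \, |w| \geq s - r \} )$.
For (iii), cut the ball into chords parallel to $y$. By Fubini's theorem, $V(s,t)$ is a mixture, with positive
weights independent of $s$, of the integrals
$$ \int_{s-a}^{s+a} e^{-\sigma^2/(2t)} \, d\sigma \qquad \qquad (0 < a \leq r). $$
Each of these has $s$-derivative $e^{-(s+a)^2/(2t)} - e^{-(s-a)^2/(2t)} < 0$.
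For (iv), project orthogonally onto the $\ell$-dimensional linear subspace perpendicular to $E$. The image of $\gamma$ is
a standard Gaussian, and $E + r$ is the preimage of a ball of radius $r$ whose center has norm $d(0,E)$.
\end{proof}

\section{A maximum principle near the fiber}

In this section $f$ and $Z$ are as in Theorem \ref{thm_main}, and $V$ is the function above with $\ell = 2k$.

\begin{proposition} \label{prop_main}
Let $U \subseteq \CC^n$ be an open set containing $Z + r$, and write $u = u_U$. Then
$$ u(x,t) \geq V(|x - z|, t) \qquad \qquad (x \in \CC^n, \ z \in Z, \ t \geq 0). $$
\end{proposition}

\begin{proof}
Fix $\eps > 0$. The set
$$ K = \{ (x,z) \in \CC^n \times \CC^n \, ; \, x \notin U, \ |x - z| \leq r, \ \eps |x|^2 \leq 1 \} $$
is compact, and $f(z) \neq 0$ on $K$ because $Z + r \subseteq U$. Choose $\lambda > 0$ such that
$\lambda |f(z)|^2 \geq 1$ on $K$. For $x, z \in \CC^n$ and $t \geq 0$ set
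$$ \Psi(x,z,t) = V(|x - z|, t) - u(x,t) - \lambda |f(z)|^2 - \eps \, (|x|^2 + 3nt). $$
It is enough to show that $\Psi \leq 0$, since we may then take $z \in Z$ and let $\eps \to 0$.

\smallbreak
We first observe that $\Psi \leq 0$ at $t = 0$. Indeed, $V(|x-z|,0) - u(x,0)$ is positive only if $|x - z| \leq r$
and $x \notin U$. In that case it equals $1$, and either $\eps |x|^2 > 1$ or $\lambda |f(z)|^2 \geq 1$.

\smallbreak
Suppose that $\Psi$ takes a value $\delta > 0$. On the set $\{ \Psi \geq \delta \}$ we have
$\eps (|x|^2 + 3nt) \leq 1$ and $V(|x-z|,t) \geq \delta$, so this set is bounded by Lemma \ref{lem_V}(i).
Being upper semi-continuous, $\Psi$ attains its maximum at some point $(x,z,t)$, and necessarily $t > 0$.
Put $y = x - z$. The $t$-derivative of $\Psi$ vanishes at this point, that is,
\begin{equation} \partial_t V(|y|,t) - \partial_t u(x,t) = 3 n \eps. \label{eq_time} \end{equation}

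The complex-linear map $df(z): \CC^n \to \CC^k$ has rank at most $k$, so its kernel contains a complex subspace
$T$ of dimension exactly $n - k$. We claim that
\begin{equation} y \in T^{\perp}. \label{eq_perp} \end{equation}
We may assume that $y \neq 0$. Differentiate $\Psi$ with respect to $z$ in a direction $\xi \in T$.
Since $df(z) \xi = 0$, we obtain $\partial_s V(|y|,t) \, \langle y, \xi \rangle / |y| = 0$, and
(\ref{eq_perp}) follows from Lemma \ref{lem_V}(iii).

\smallbreak
Let $P$ and $Q$ be the orthogonal projections onto $T$ and $T^{\perp}$, respectively. The function
\begin{align*}
\psi(h) & = \Psi(x + h, z + Ph, t) \\
& = V(|y + Qh|, t) - u(x + h, t) - \lambda |f(z + Ph)|^2 - \eps \, (|x + h|^2 + 3nt)
\end{align*}
has a maximum at $h = 0 \in \CC^n$. We compute its Laplacian there, term by term.
By (\ref{eq_perp}), the point $y + Qh$ stays in $T^{\perp}$, a space of real dimension $2k$.
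Hence, by Lemma \ref{lem_V}(ii), the first term is smooth and has Laplacian $2 \partial_t V(|y|,t)$.
The second term contributes $-2 \partial_t u(x,t)$. The map $g(h) = f(z + Ph)$ is holomorphic and
$dg(0) = df(z) P = 0$, so
$$ \Delta |g|^2 = 4 \sum_{i,j} \left| \frac{\partial g_i}{\partial h_j} \right|^2 $$
vanishes at $h = 0$, and the third term contributes nothing. The last term contributes $-4 n \eps$.
In view of (\ref{eq_time}),
$$ \Delta \psi(0) = 2 \partial_t V(|y|,t) - 2 \partial_t u(x,t) - 4 n \eps = 2 n \eps > 0, $$
which is impossible at a maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Proposition \ref{prop_main} with $x = 0$, with $t = 1$ and with a point $z \in Z$ nearest to the origin.
By Lemma \ref{lem_V}(iv), every open set $U \supseteq Z + r$ satisfies
$$ \gamma_n(U) \geq V(d(0,Z), 1) = \gamma_n(E + r). $$
The theorem follows, as the open sets $\{ x \, ; \, d(x,Z) < r + 1/j \}$ decrease to $Z + r$ when $j \to \infty$.
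\end{proof}

\section{Minimal submanifolds and analytic varieties}

When $Z$ is not given by global equations, we keep $z$ on $Z$ and replace the penalty by a maximum principle
on $Z$. For a linear subspace $T \subseteq \RR^N$, let $\Delta_T \vphi$ be the trace over $T$ of the Hessian of $\vphi$.
Consider the following property of a closed set $Z \subseteq \RR^N$:
\begin{enumerate}
\item[$(P_m)$] If $\vphi: \RR^N \to \RR$ is smooth and $\vphi|_Z$ has a local maximum at $p$, then
$\Delta_T \vphi(p) \leq 0$ for some $m$-dimensional subspace $T$.
\end{enumerate}
This is the condition defining White's $(m,0)$-sets \cite{White}, stated for smooth test functions.

\begin{proposition} \label{prop_ext}
Let $0 \leq m < N$. The conclusion of Theorem \ref{thm_ext} holds for every non-empty closed set $Z \subseteq \RR^N$
with property $(P_m)$.
\end{proposition}

\begin{proof}
The subspace in $(P_m)$ can always be chosen orthogonal to $\nabla \vphi(p)$. To see this, apply $(P_m)$ to
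$e^{j \vphi}$ for $j = 1,2,\ldots$ This gives subspaces $T_j$, with orthogonal projections $\pi_j$, such that
$$ \Delta_{T_j} \vphi(p) + j \, |\pi_j \nabla \vphi(p)|^2 \leq 0. $$
The first summand is bounded in $j$, so any limit point of $(T_j)$ in the Grassmannian will do.

\smallbreak
Let $V$ correspond to $\ell = N - m$, let $U \supseteq Z + r$ be open and let $\eps > 0$. The function
$v(x,t) = u_U(x,t) + \eps (|x|^2 + 2Nt)$ satisfies $\Delta v < 2 \partial_t v$ for $t > 0$.
As in Section 3, it suffices to show that
$$ \Psi(x,z,t) = V(|x - z|, t) - v(x,t) \leq 0 \qquad \qquad (x \in \RR^N, \ z \in Z, \ t \geq 0). $$
This is clear at $t = 0$. If it fails elsewhere then, as before, $\Psi$ attains its maximum at a point $(x,z,t)$
with $t > 0$. Put $y = x - z$; below, $v$ is evaluated at $(x,t)$ and $V$ at $(|y|,t)$.

\smallbreak
Moving $x$ and $z$ together, we see that $p \mapsto -v(p + y, t)$ attains its maximum over $Z$ at $z$.
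Hence there is an $m$-dimensional subspace $T$, orthogonal to $\nabla v$, with $\Delta_T v \geq 0$.
Now move $x$ alone. If $y \neq 0$ then $\nabla v = \partial_s V \cdot y / |y|$ with $\partial_s V \neq 0$.
Thus $y \in T^{\perp}$ in all cases. The second derivative test along $T^{\perp}$ and Lemma \ref{lem_V}(ii) give
$$ 2 \partial_t V \leq \Delta_{T^{\perp}} v \leq \Delta v < 2 \partial_t v, $$
whereas $\partial_t \Psi = 0$ at the maximum. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
We verify $(P_m)$. Let $\vphi|_Z$ have a local maximum at $p$. In case (a) take $T = T_p Z$.
Since the mean curvature vanishes, $\Delta_T \vphi(p)$ is the Laplace--Beltrami operator of $Z$ applied to
$\vphi|_Z$ at $p$, and so it is non-positive.

\smallbreak
In case (b) we use two standard facts, see Chirka \cite{Chirka}. First, intersecting an analytic set with a complex
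hyperplane through $p$ lowers its dimension at $p$ by at most one. Second, an analytic set of positive dimension at $p$
contains the image of a non-constant holomorphic map $g$, defined on a disc about $0$, with $g(0) = p$.

\smallbreak
Suppose that the complex Hessian $L = (\partial^2 \vphi / \partial z_i \partial \bar{z}_j)$ at $p$ is positive-definite
on a complex subspace $F$ of dimension $k+1$. By the first fact, $Z \cap (p + F)$ has positive dimension at $p$.
Let $g$ be a map into this set as in the second fact. Near $0$ we have $\Delta (\vphi \circ g) \geq 0$, with strict
inequality wherever $g' \neq 0$. By the sub-mean value inequality, $\vphi \circ g$ cannot have a local maximum at $0$,
a contradiction. Therefore $L$ has at most $k$ positive eigenvalues, and it is negative semi-definite on a complex
subspace $T$ of dimension $n - k$. Finally, $\Delta_T \vphi(p)$ is four times the trace of $L$ over $T$, so it is non-positive.
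\end{proof}

\begin{remark}{\rm
White \cite{White} shows that the support of a stationary $m$-dimensional varifold in $\RR^N$ is an $(m,0)$-set, so
Proposition \ref{prop_ext} applies to such supports as well. On the other hand, our method yields only the
inequalities. It does not recover the decomposition of $\gamma_n$ constructed in \cite{Klartag}, and it does not
decide whether a similar decomposition exists for minimal submanifolds.
}\end{remark}

\end{document}
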